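\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\gl}{\lie{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\T}[1]{\,{}^t\!{#1}}
\newcommand{\comb}[2]{\mathcal{I}^{#1}_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\title[Full symbols and Capelli identities]
{Full symbols and Capelli identities for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
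We give a short, self-contained proof of the three Capelli identities of Lee, Nishiyama and Wachi for Hermitian symmetric pairs, including the invariance of their Capelli elements. One cofactor expansion attaches to each Capelli element a polynomial in commuting variables. The identity and the invariance are both read off from this polynomial. Neither the classical Capelli identity nor a minor summation formula for Pfaffians is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(G_0,H_0)$ and $(K_0,M_0)$ be reductive dual pairs in $\Sp_{2N}(\RR)$ forming a see-saw
\[
\begin{array}{ccc}
G_0 & & M_0\\
\cup & \times & \cup\\
K_0 & & H_0,
\end{array}
\]
with $M_0$ compact and $G_0/K_0$ irreducible Hermitian symmetric. The three families, called Cases $\RR$, $\CC$ and $\HH$, have $G_0=\Sp_{2k}(\RR)$, $\mathrm U_{p,q}$ and $\OO^*_{2k}$. We drop the subscript $0$ for complexifications and use Gothic letters for Lie algebras. Write $\lie g=\lie k\oplus\lie p$ and $\lie p=\lie p^+\oplus\lie p^-$, and let $\iota:S(\lie p)\to U(\lie g)$ be the linear map which places the factors from $\lie p^+$ to the left of those from $\lie p^-$.

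For the standard generators $X_d$ of $S(\lie p)^K$, Lee, Nishiyama and Wachi found determinantal elements $C_d$ such that
\[
\omega(\iota(X_d))=\omega(C_d),\qquad C_d\in U(\lie m)^H,
\]
where $\omega$ is the Weil representation (\cite[Theorems 2.1, 2.6 and 2.7]{LNW}; see \cite{NW} for the problem with the two symmetric pairs interchanged). These identities are the main result of \cite{LNW}, and we reprove them as Theorems \ref{thm:R}, \ref{thm:C} and \ref{thm:H}. The study of harmonics in the second half of that paper is not treated here.

The original proof expands the left side into minors of coordinates and minors of derivatives, and quotes the rectangular Capelli identity. Short proofs of the latter are known, by exterior calculus \cite{U}, by commutators \cite{CSS} and by combinatorial arguments \cite{FZ,X}. Case $\RR$ also needs a lemma which moves a minor across a noncommutative determinant, and Case $\HH$ quotes a formula of Ishikawa and Wakayama (\cite[Lemma 2.8]{LNW}). The $H$-invariance takes a second noncommutative calculation, in $\Lambda\CC^n\otimes\Lambda\CC^n\otimes U(\lie m)$, which is given for Case $\RR$ and must be adapted to the other two.

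We make one calculation instead. Let $U(\lie m)$ act by polarization operators on functions of a square matrix $Z$ (of two matrices $Z,W$ in Case $\CC$), and apply $C_d$ to the exponential of the trace. The effect is to multiply the exponential by a polynomial, which in the three cases is
\[
(-1)^d\tr\Lambda^d(\T ZZ),\qquad
(-1)^d\tr\Lambda^d(\T ZW),\qquad
\langle\Omega,(\Lambda^{2d}Z)\Omega\rangle .
\]
Here $\Omega$ is the $d$-th divided power of the symplectic form. These polynomials are visibly $H$-invariant, and this proves that $C_d$ is. Substituting $Z=x\T\xi$ and $W=y\T\eta$ gives the full symbol of $\omega(C_d)$, lower order terms included. The Capelli identities then become $\tr AB=\tr BA$ in Cases $\RR$ and $\CC$, and the definition of the transpose in Case $\HH$. No operator has to be commuted past another.

The passage from $U(\gl_m)$ to polynomials is not new. Up to a shift it is the map of Koszul \cite{K}, whose inverse is Olshanski's special symmetrization (see \cite[\S 2.2]{O}). The two properties that we need are known (\cite{BT1,O}), and their proofs are included in \S\,\ref{sec:symbols}. That this map sends a Capelli determinant to an ordinary one goes back to Koszul; Brini and Teolis treat products of minors by superalgebraic methods (\cite{BT1}; see also \cite{BT2} for products of column-determinants). What we add is the application to symmetric pairs, and a direct proof of the one product formula it requires (Lemma \ref{lem:key}). In that proof all the integer shifts on the diagonal come from the cofactor identity \eqref{eq:cofactor} and its first derivative.

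\subsection*{Notation for minors}

Let $\comb md$ be the set of $d$-element subsets $S=\{s_1<\dots<s_d\}$ of $\{1,\dots,m\}$, and let $A_{ST}$ be the submatrix of $A$ with rows $S$ and columns $T$. Empty sums are $0$ and empty determinants are $1$. The vectors $e_S=e_{s_1}\wedge\dots\wedge e_{s_d}$ are orthonormal for a bilinear form $\langle\ ,\ \rangle$ on $\Lambda^d\CC^m$. In these bases the map $\Lambda^dA$ induced by a complex matrix $A$ has the entries $\det A_{ST}$. Since $\Lambda^d(AB)=\Lambda^dA\,\Lambda^dB$, for $A$ of size $p\times q$ and $B$ of size $q\times p$ we have
\begin{equation}\label{eq:trace}
\sum_{I\in\comb pd,\;J\in\comb qd}\det A_{IJ}\det B_{JI}
=\tr\Lambda^d(AB)=\tr\Lambda^d(BA).
\end{equation}
For noncommuting entries, $\det(A_{ab})$ means the column-determinant $\sum_\tau\sgn(\tau)A_{\tau(1)1}\cdots A_{\tau(d)d}$. With $E_{st}$ the matrix units, we put
\[
\Gamma_{ST}(v)=\det\bigl(E_{s_at_b}+(d-b-v)\delta_{s_at_b}\bigr)_{1\le a,b\le d}\in U(\gl_m)
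\]
for $S,T\in\comb md$ and $v\in\CC$.

\section{Reduction to commuting variables}\label{sec:symbols}

\subsection{Koszul map}

Fix positive integers $m$ and $k$. Let $\gl_m$ act on holomorphic functions of an $m\times m$ matrix $Z=(z_{st})$ by the polarization operators, twisted by a character:
\[
\pi(E_{st})=D_{st}+\frac k2\delta_{st},\qquad
D_{st}=\sum_{r=1}^m z_{sr}\frac{\partial}{\partial z_{tr}} .
\]
For $u\in U(\gl_m)$, define $\kappa(u)=\kappa_k(u)$ by
\[
\pi(u)\,e^{\tr Z}=\kappa(u)\,e^{\tr Z}.
\]
As $D_{st}e^{\tr Z}=z_{st}e^{\tr Z}$, the Leibniz rule gives
\begin{equation}\label{eq:rec}
\kappa(1)=1,\qquad
\kappa(E_{st}u)=\Bigl(z_{st}+D_{st}+\frac k2\delta_{st}\Bigr)\kappa(u).
\end{equation}
In particular $\kappa(u)$ is a polynomial. Let $g\in\GL_m$ act on functions by $(g\phi)(Z)=\phi(\T gZ\T g^{-1})$, and on $U(\gl_m)$ by $\Ad(g)$.

\begin{lemma}\label{lem:inv}
The map $\kappa$ is injective and $\GL_m$-equivariant. Hence any $g$ which fixes $\kappa(u)$ fixes $u$.
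\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $\kappa(E_{s_1t_1}\cdots E_{s_lt_l})$ is $z_{s_1t_1}\cdots z_{s_lt_l}$ plus terms of lower degree. So a Poincar\'e--Birkhoff--Witt basis has linearly independent images. For $A\in\gl_m$ we have
\[
(\pi(A)\phi)(Z)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\phi(Z+\varepsilon\T AZ)+\frac k2(\tr A)\phi(Z),
\]
whence $g\pi(A)g^{-1}=\pi(gAg^{-1})$. Since $g$ fixes $e^{\tr Z}$, the equivariance follows.
\end{proof}

\subsection{Full symbols}

Let $x=(x_{si})$ and $\xi=(\xi_{si})$ be $m\times k$ matrices of variables, and put $\partial=(\partial_{si})=(\partial/\partial x_{si})$. The \emph{full symbol} $\sigma(L)$ of a differential operator $L$ in $x$ with polynomial coefficients is defined by
\[
L\,e^{\tr(x\T\xi)}=\sigma(L)\,e^{\tr(x\T\xi)} .
\]
If $L=\sum_j a_j(x)b_j(\partial)$, then $\sigma(L)=\sum_j a_j(x)b_j(\xi)$. Thus $\sigma(L)$ determines $L$. The Weil representation of $\gl_m$ is
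\begin{equation}\label{eq:omega}
\omega(E_{st})=\sum_{i=1}^k x_{si}\partial_{ti}+\frac k2\delta_{st}.
\end{equation}

\begin{lemma}\label{lem:symbol}
For $u\in U(\gl_m)$, the full symbol of $\omega(u)$ is $\kappa(u)(x\T\xi)$.
\end{lemma}

\begin{proof}
The chain rule gives $\omega(E_{st})\bigl(\phi(x\T\xi)\bigr)=(\pi(E_{st})\phi)(x\T\xi)$ for every $\phi$. The same formula then holds with $u$ in place of $E_{st}$. Take $\phi=e^{\tr Z}$.
\end{proof}

The left sides of the identities need no such lemma. In each case below, $\lie p^+$ acts by multiplication operators and $\lie p^-$ by operators with constant coefficients. By the definition of $\iota$, all derivatives in $\omega(\iota(X_d))$ already stand on the right, so its full symbol is obtained by writing $\xi$ for $\partial$.

\section{Capelli identities for the three Hermitian pairs}

We use the normalizations of \cite[\S 2]{LNW}. In each case $\bG$ and $\bF$ are matrices whose entries span $\lie p^+$ and $\lie p^-$, and $\omega$ is applied to them entry by entry. The theorems hold for every $d\ge1$.

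\subsection{Case $\RR$}

Here $\lie g=\lie{sp}_{2k}$, $\lie m=\gl_n$ and $H=\OO_n=\{g\mid\T gg=1\}$. The $k\times k$ matrices $\bG$ and $\bF$ have the entries $G_{ij}=E_{i,k+j}+E_{j,k+i}$ and $F_{ij}=E_{k+i,j}+E_{k+j,i}$. The algebra $\lie m$ acts by \eqref{eq:omega} with $m=n$, and
\[
\omega(\bG)=\sqrt{-1}\T xx,\qquad \omega(\bF)=\sqrt{-1}\T\partial\,\partial .
\]

\begin{thm}\label{thm:R}
Put
\begin{align*}
X_d^\RR&=\sum_{I,J\in\comb kd}\det\bG_{IJ}\det\bF_{JI},\\
C_d^\RR&=(-1)^d\sum_{S,T\in\comb nd}\Gamma_{ST}(1+k/2)\,\Gamma_{ST}(k/2).
\end{align*}
Then $C_d^\RR\in U(\lie m)^H$ and $\omega(\iota(X_d^\RR))=\omega(C_d^\RR)$.
\end{thm}

To find $\kappa(C_d^\RR)$ we use one classical fact. For $S,T\in\comb md$, the minor $\Delta=\det Z_{ST}$ satisfies the cofactor identity
\begin{equation}\label{eq:cofactor}
D_{st}\Delta=\delta_{st}\Delta\qquad(s\in S,\ 1\le t\le m).
\end{equation}
Indeed, if $t\notin S$, then $\Delta$ does not involve row $t$. If $t\in S$, then $D_{st}$ replaces row $t$ by row $s$, which produces two equal rows unless $s=t$. (The same fact underlies \cite[Lemma 2.4]{LNW}.) The following lemma serves for all three cases.

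\begin{lemma}\label{lem:key}
Let $S,T\in\comb md$, $u\in U(\gl_m)$ and $c\in\CC$. Suppose that $f=\kappa(u)$ satisfies $D_{st}f=c\,\delta_{st}f$ for all $s\in S$ and all $t$. Then
\[
\kappa\bigl(\Gamma_{ST}(c+k/2)\,u\bigr)=f\det Z_{ST}.
\]
In particular,
\begin{align}
\kappa\bigl(\Gamma_{ST}(k/2)\bigr)&=\det Z_{ST},\label{eq:one}\\
\kappa\bigl(\Gamma_{ST}(1+k/2)\,\Gamma_{ST}(k/2)\bigr)&=(\det Z_{ST})^2.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put $v=c+k/2$, $t=t_1$, $\Delta=\det Z_{ST}$ and $\Delta_s=\partial\Delta/\partial z_{st}$. Thus $\Delta_s$ is the cofactor of $z_{st}$ if $s\in S$, and is $0$ otherwise. Differentiating \eqref{eq:cofactor} with respect to $z_{st}$ gives
\begin{equation}\label{eq:derivative}
D_{st}\Delta_s=\delta_{st}\Delta_s-\Delta_t\qquad(s\in S).
\end{equation}
Expand along the first column:
\[
\Gamma_{ST}(v)=\sum_{a=1}^d\bigl(E_{s_at}+(d-1-v)\delta_{s_at}\bigr)\,
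(-1)^{a-1}\Gamma_{S\setminus s_a,\,T\setminus t}(v).
\]
The hypothesis on $f$ passes to subsets of $S$, so by induction $\kappa$ sends $(-1)^{a-1}\Gamma_{S\setminus s_a,\,T\setminus t}(v)\,u$ to $f\Delta_{s_a}$. Using in turn \eqref{eq:rec}, the hypothesis on $f$, and \eqref{eq:derivative}, we get
\begin{align*}
\kappa(\Gamma_{ST}(v)\,u)
&=\sum_{s\in S}\bigl(z_{st}+D_{st}+(d-1-c)\delta_{st}\bigr)(f\Delta_s)\\
&=f\sum_{s\in S}\bigl(z_{st}+D_{st}+(d-1)\delta_{st}\bigr)\Delta_s\\
&=f\sum_{s\in S}\bigl(z_{st}\Delta_s+d\,\delta_{st}\Delta_s-\Delta_t\bigr)
=f\,(\Delta+d\,\Delta_t-d\,\Delta_t)=f\Delta .
\end{align*}
This completes the induction. Formula \eqref{eq:one} is the case $u=1$, $c=0$. By \eqref{eq:one} and \eqref{eq:cofactor} we may also take $u=\Gamma_{ST}(k/2)$ and $c=1$, which gives \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
By \eqref{eq:two} and \eqref{eq:trace},
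\[
\kappa(C_d^\RR)=(-1)^d\tr\Lambda^d(\T ZZ).
\]
An element $g\in\OO_n$ replaces $\T ZZ$ by $g^{-1}\T ZZg$, so $C_d^\RR$ is $H$-invariant by Lemma \ref{lem:inv}. By \eqref{eq:trace} again, the full symbol of $\omega(\iota(X_d^\RR))$ is
\[
(-1)^d\tr\Lambda^d(\T xx\T\xi\,\xi)
=(-1)^d\tr\Lambda^d(\xi\T x\cdot x\T\xi)
=\kappa(C_d^\RR)(x\T\xi).
\]
By Lemma \ref{lem:symbol}, this is the full symbol of $\omega(C_d^\RR)$.
\end{proof}

\subsection{Case $\CC$}

Here $\lie g=\gl_{p+q}$, $\lie m=\gl_n\oplus\gl_n$ and $H=\{(g,\T g^{-1})\mid g\in\GL_n\}$. The matrices $\bG=(E_{i,p+j})_{i,j}$ and $\bF=(E_{p+j,i})_{j,i}$ have sizes $p\times q$ and $q\times p$. The variables form an $n\times p$ matrix $x$ and an $n\times q$ matrix $y$, with dual variables $\xi$ and $\eta$. The first summand of $\lie m$ acts in $x$ by \eqref{eq:omega} with $k=p$, and the second acts in $y$ with $k=q$. We mark their elements by the superscripts $(x)$ and $(y)$. Further,
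\[
\omega(\bG)=\sqrt{-1}\T xy,\qquad \omega(\bF)=\sqrt{-1}\T\partial_y\,\partial_x .
\]

\begin{thm}\label{thm:C}
Put
\begin{align*}
X_d^\CC&=\sum_{I\in\comb pd,\;J\in\comb qd}\det\bG_{IJ}\det\bF_{JI},\\
C_d^\CC&=(-1)^d\sum_{S,T\in\comb nd}\Gamma^{(x)}_{ST}(p/2)\,\Gamma^{(y)}_{ST}(q/2).
\end{align*}
Then $C_d^\CC\in U(\lie m)^H$ and $\omega(\iota(X_d^\CC))=\omega(C_d^\CC)$.
\end{thm}

\begin{proof}
We use the map $\kappa=\kappa_p\otimes\kappa_q$ from $U(\lie m)=U(\gl_n)\otimes U(\gl_n)$ to the polynomials in two $n\times n$ matrices $Z$ and $W$. By Lemmas \ref{lem:inv} and \ref{lem:symbol}, applied to each factor, it is injective and equivariant, and $\sigma(\omega(u))=\kappa(u)(x\T\xi,\,y\T\eta)$. By \eqref{eq:one} and \eqref{eq:trace},
\[
\kappa(C_d^\CC)=(-1)^d\tr\Lambda^d(\T ZW).
\]
The element $(g,\T g^{-1})$ replaces $\T ZW$ by $g^{-1}\T ZWg$, so $C_d^\CC$ is $H$-invariant. The full symbol of $\omega(\iota(X_d^\CC))$ is
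\[
(-1)^d\tr\Lambda^d(\T xy\T\eta\,\xi)
=(-1)^d\tr\Lambda^d(\xi\T x\cdot y\T\eta)
=\sigma(\omega(C_d^\CC)).\qedhere
\]
\end{proof}

\subsection{Case $\HH$}

Here $\lie g=\lie o_{2k}$, $\lie m=\gl_{2n}$ and
\[
H=\Sp_{2n}=\{g\mid g\bJ\T g=\bJ\},\qquad
\bJ=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}.
\]
The alternating $k\times k$ matrices $\bG$ and $\bF$ have the entries $G_{ij}=E_{i,k+j}-E_{j,k+i}$ and $F_{ij}=E_{k+i,j}-E_{k+j,i}$. The algebra $\lie m$ acts by \eqref{eq:omega} with $m=2n$, and
\[
\omega(\bG)=\sqrt{-1}\T x\bJ x,\qquad \omega(\bF)=-\sqrt{-1}\T\partial\,\bJ\,\partial .
\]
For $S_0,T_0\in\comb nd$ we write $S=S_0\cup(n+S_0)$ and $T=T_0\cup(n+T_0)$. These belong to $\comb{2n}{2d}$.

\begin{thm}\label{thm:H}
Put
\[
X_d^\HH=\sum_{I\in\comb k{2d}}\Pf\bG_{II}\,\Pf\bF_{II},\qquad
C_d^\HH=\sum_{S_0,T_0\in\comb nd}\Gamma_{ST}(k/2).
\]
Then $C_d^\HH\in U(\lie m)^H$ and $\omega(\iota(X_d^\HH))=\omega(C_d^\HH)$.
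\end{thm}

We use the standard definition of the Pfaffians of an alternating matrix $A$ by the powers of its $2$-form:
\[
P(A):=\frac1{d!}\Bigl(\frac12\sum_{i,j}A_{ij}\,e_i\wedge e_j\Bigr)^d=\sum_{\#I=2d}\Pf A_{II}\;e_I .
\]
A linear map $B$ sends the $2$-form of $A$ to that of $BA\T B$. Hence
\begin{equation}\label{eq:pf}
(\Lambda^{2d}B)\,P(A)=P(BA\T B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:H}]
The $2$-form of $\bJ$ is $\sum_{s=1}^n e_s\wedge e_{n+s}$, so $\Omega=P(\bJ)$ equals $(-1)^{d(d-1)/2}\sum_{S_0}e_S$. By \eqref{eq:one},
\[
\kappa(C_d^\HH)=\sum_{S_0,T_0}\det Z_{ST}=\langle\Omega,(\Lambda^{2d}Z)\Omega\rangle .
\]
If $g\in H$, then also $\T g^{-1}\in H$, and both fix $\Omega$ by \eqref{eq:pf}. So this polynomial is unchanged by $Z\mapsto\T gZ\T g^{-1}$, and $C_d^\HH$ is $H$-invariant by Lemma \ref{lem:inv}.

In $\omega(\iota(X_d^\HH))$ the factors $(\sqrt{-1})^d$ and $(-\sqrt{-1})^d$ cancel. By \eqref{eq:pf}, its full symbol is
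\begin{align*}
\bigl\langle P(\T x\bJ x),\,P(\T\xi\bJ\xi)\bigr\rangle
&=\bigl\langle(\Lambda^{2d}\T x)\Omega,\,(\Lambda^{2d}\T\xi)\Omega\bigr\rangle\\
&=\bigl\langle\Omega,\,\Lambda^{2d}(x\T\xi)\,\Omega\bigr\rangle
=\kappa(C_d^\HH)(x\T\xi).
\end{align*}
By Lemma \ref{lem:symbol}, this is the full symbol of $\omega(C_d^\HH)$.
\end{proof}

For $k=2n$ and $d=n$, Theorem \ref{thm:H} is the classical Capelli identity for $\det x\,\det\partial$ in size $2n$. Every self-contained proof of the three theorems therefore has to prove that identity along the way. Here it is contained in Lemma \ref{lem:key}, and the same induction supplies the extra shift of Case $\RR$ and, through Lemma \ref{lem:inv}, all three invariance statements.

\end{document}
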